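\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Mean-Field Proof of Chern-Simons Inflation and Its End\\ Without Fine Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simulation by Garrison and Underwood indicated that a gauge field, a
Chern-Simons coupling and the chiral anomaly can produce about 60 e-folds of
inflation, provided the initial amplitude is tuned to a few parts in a million.
We note that the simulated equations can never decelerate, and we replace them
by an energy-conserving mean-field system for the same fields. For this system
we prove that inflation occurs and ends, with explicit upper and lower bounds on
the number of e-folds. The bounds hold for any shape of the initial gauge field
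spectrum and agree asymptotically: $N\simeq\pi^2\rho_0/\mu_*^4$, where $\rho_0$
is the initial energy density and $\mu_*$ is a chemical potential fixed by the
couplings. In one example with a sub-Planckian field, every admissible solution
inflates for between 62 and 75 e-folds. The proof assumes neither slow roll nor
a steady state. It rests on an exact sum rule for the helicity asymmetry of the
amplified modes.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

A period of accelerated expansion explains why the observable universe is so
flat and uniform~\cite{guth}. A working model has to sustain that expansion for
roughly 60 e-folds and then stop, preferably without special initial data. A
free massive scalar does this only at super-Planckian field values, which is one
reason to ask whether gauge fields and fermions can help.

Alexander, Marcian\`o and Spergel proposed that inflation arises from a gauge
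field coupled to a fermion current and, through a Chern-Simons term, to a
pseudoscalar~\cite{ams}. Garrison and Underwood simulated a version of this
model that includes the chiral anomaly~\cite{gu,garrison}. They reported a
transfer of power to long wavelengths and about 60 e-folds of inflation. The
result held for one grid size, and it was lost when the initial amplitude
changed by three parts in $10^6$. A related model has a numerically stable
inflationary fixed point~\cite{ajkm}. That work leaves open how the fermions are
replenished and how inflation ends.

The same Chern-Simons coupling has been studied extensively as a source of
friction. Anber and Sorbo found a steady solution in which gauge field
production slows the pseudoscalar~\cite{as}, but it is unstable over much of
parameter space~\cite{ps}. Recent work with a homogeneous pseudoscalar finds a
stable region, limit cycles and bursts numerically~\cite{sobol}, and treats the
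onset of backreaction by linearization~\cite{ks}. For thermal non-Abelian
fields, it is known that a chiral chemical potential cancels the effect of the
rolling field~\cite{mms}, and that Hubble dilution of the charge restores some
friction~\cite{dz,bdz}. That balance also operates here, although we have no
thermal bath or friction coefficient. We know of no earlier proof of a lower
bound on the duration of inflation that covers the nonlinear, time-dependent
regime of the Abelian system.

Our goal is to supply one, together with a matching upper bound and a proof of
exit. The tools come from inverse scattering~\cite{zs,jm}. Ageeva and Stepanov
recently used related trace identities to bound graviton
production~\cite{ageeva}.

Section II describes the model and how it differs from the simulated one.
Section III gives the evolution equations and two lemmas on the gauge field.
Section IV states and proves the results, and Section V discusses their scope.

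\section{Chern-Simons Inflation}

We set $8\pi G=1$, so that the Planck mass of Ref.~\cite{gu} is
$M_P=\sqrt{8\pi}$. The fields are a pseudoscalar $\theta$, a $U(1)$ gauge field
and a massless Dirac fermion of charge $q$, with action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[\frac{R}{2}-\frac12(\partial\theta)^2
-\frac12m^2\theta^2-\frac14F^2+\frac{\theta}{4M}F\tilde F\Big]+S_{\rm Dirac}.
\end{equation}
Our $M$ and $m^2$ are the $M_*$ and $2m^2$ of Ref.~\cite{gu}. The metric is
spatially flat, with $a(0)=1$, $N=\ln a$ and $H=\dot a/a$. A prime denotes a
derivative with respect to conformal time $\eta$.

In Refs.~\cite{gu,garrison} the scale factor is evolved by
$\dot H=(8\pi/3)\bar\rho/a-H^2$, in units with $G=1$, where $\bar\rho\ge0$ is a
grid average. This equation is the same as
\begin{equation}
\ddot a=\frac{8\pi}{3}\bar\rho\ge0 .
\end{equation}
On any grid and for any data, $aH$ therefore never decreases. The expansion can
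approach coasting, but it cannot decelerate, and no mode ever re-enters the
Hubble radius. A true exit requires different equations. We use the Friedmann
equation with the conserved total energy, and we do not assign a vacuum equation
of state to the interaction term $A\cdot\mathcal J$. The negative pressure then
comes from the mass term of $\theta$, and the gauge field and fermions determine
how long it lasts.

We take $\theta$ and the axial charge density $J$ to be homogeneous. The gauge
field is random, statistically homogeneous and isotropic, and is evolved mode by
mode. The fermions are modeled as a degenerate gas with chiral chemical
potential $\mu$:
\begin{equation}
J=\frac{\mu^3}{3\pi^2},\qquad \rho_F=\frac{\mu^4}{4\pi^2}.
\label{eq:gas}
\end{equation}
The anomaly~\cite{abj} creates axial charge at the rate $\kappa\,E\cdot B$, with
$\kappa=q^2/2\pi^2$. The spatial current is the chiral magnetic current
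$\kappa\mu B$~\cite{cme}. It replaces the current with prescribed velocity used
in Ref.~\cite{gu}. With this choice, the work done by the electric field equals
the energy gained by the gas.

Let $k$ range over the real line, with its sign labeling helicity. With a choice
of orientation, the mode equation is
\begin{equation}
A_k''+k(k-\chi')A_k=0,\qquad \dot\chi=-\frac{\dot\theta}{M}-\kappa\mu .
\label{eq:mode}
\end{equation}
Modes with $k$ between $0$ and $\chi'$ grow. One expects this growth to prevent
$\chi$ from drifting far, which would tie the velocity of $\theta$ to $\mu$. The
next section proves a precise form of this expectation.

\section{Methods and Equations}

Put $u=\sqrt{2|k|}A_k$ and $w=u'/k$. Then Eq.~\eqref{eq:mode} becomes
\begin{equation}
u'=kw,\qquad w'=(\chi'-k)u .
\label{eq:first}
\end{equation}
Let $T_k(t_2,t_1)$ be its transfer matrix, which has determinant one and is
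entire in $k$. The symmetrized covariance matrix $\Sigma_k$ of $(u,w)$ evolves
by $\Sigma\mapsto T\Sigma T^{\sf T}$ and equals the identity in the vacuum. The
occupation number is $n_k=({\rm tr}\,\Sigma_k-2)/4$.

The theory has a physical momentum cutoff $\Lambda$, which we implement as on a
grid that is refined whenever $a$ doubles. Modes with $|k|\le2\Lambda$ are
present at $t=0$. For $j\ge1$, the shell $2^j\Lambda<|k|\le2^{j+1}\Lambda$ is
admitted in its vacuum state when $a=2^j$, and $n_k=0$ before then. The cutoff
on $|k|/a$ thus stays between $\Lambda$ and $2\Lambda$. The initial state is the
vacuum plus arbitrary noise of finite energy. In other words, we require only
that $\Sigma_k(0)-I$ be positive semidefinite and $\int|k|^3n_k\,dk<\infty$.

With the zero-point energy subtracted, the gauge field energy density and the
mean of $E\cdot B$ are
\begin{equation}
\rho_A=\frac{1}{2\pi^2a^4}\int|k|^3n_k\,dk,\qquad
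\mathcal G=\frac{1}{4\pi^2a^4}\int|k|^3(\Sigma_k)_{12}\,dk,
\end{equation}
where the integrals run over admitted modes. The remaining equations are
\begin{eqnarray}
\ddot\theta+3H\dot\theta+m^2\theta&=&\mathcal G/M,\label{eq:theta}\\
\dot J+3HJ&=&\kappa\,\mathcal G,\label{eq:J}\\
3H^2&=&\rho=\tfrac12\dot\theta^2+\tfrac12m^2\theta^2+\rho_A+\rho_F,
\label{eq:fried}
\end{eqnarray}
with $H>0$. Since $n_k'=\chi'(\Sigma_k)_{12}/2$, we have
$\dot\rho_A+4H\rho_A=\dot\chi\mathcal G$. Also
$\dot\rho_F+4H\rho_F=\kappa\mu\mathcal G$. These sources cancel the term
$\dot\theta\mathcal G/M$ from Eq.~\eqref{eq:theta}, and admitting a shell
changes neither $\rho_A$ nor $\mathcal G$. Hence
\begin{equation}
D\equiv-\dot H=\tfrac12\dot\theta^2+\tfrac23(\rho_A+\rho_F)\ge0 .
\label{eq:D}
\end{equation}

Solutions exist for all $t\ge0$. On a short interval, a continuous trial
function $\chi'$ determines the modes. Equations
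\eqref{eq:theta}--\eqref{eq:fried} then return a new $\chi'$, which depends
continuously on the trial function and is uniformly H\"older continuous.
Schauder's theorem gives a fixed point. The solution continues indefinitely
because $\rho$ is nonincreasing and $\dot H\ge-3H^2$. Our results hold for every
solution, so uniqueness is not needed.

For a real matrix $T$ with singular values $e^{\pm r}$, define
$\nu(T)=\cosh^2r=({\rm tr}\,TT^{\sf T}+2)/4$. Submultiplicativity of the
operator norm gives
\begin{equation}
\nu(T^{-1})=\nu(T),\qquad
\nu(T_1T_2T_3)\le4\|T_1\|^2\,\nu(T_2)\,\nu(T_3).
\label{eq:prod}
\end{equation}
If mode $k$ is admitted at time $t_k\le t$, then
$\Sigma_k(t)\ge T_k(t,t_k)T_k(t,t_k)^{\sf T}$, so
\begin{equation}
\nu\big(T_k(t,t_k)\big)\le1+n_k(t).
\label{eq:nun}
\end{equation}

\begin{lemma}[Sum rules]
Let $\chi'$ be any real continuous function on a finite interval. Let
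$\Delta\chi$ be the change in $\chi$, and let $\nu_k=\nu(T_k)$, both taken over
that interval. Then
\begin{eqnarray}
\int_{-\infty}^{\infty}\ln\nu_k\,dk&=&\frac{\pi}{4}\int\chi'^2\,d\eta,
\label{eq:sum1}\\
\frac1\pi\int_0^\infty\ln\frac{\nu_k}{\nu_{-k}}\,\frac{dk}{k}
&=&\Delta\chi-2\arctan\frac{\Delta\chi}{2}.
\label{eq:sum2}
\end{eqnarray}
\end{lemma}

The reduction of an equation such as \eqref{eq:mode} to a Zakharov--Shabat
system is classical~\cite{jm}, and Eq.~\eqref{eq:sum1} is the first trace
formula of that system~\cite{zs}. Equation~\eqref{eq:sum2} is its dispersion
relation evaluated at $k=0$. It is useful here because its right side does not
depend on the path taken by $\chi$.

\begin{proof}
Let the interval start at $\eta=0$, with $\chi(0)=0$. Take the solution of
Eq.~\eqref{eq:first} with $(u,w)=(1/2,-i/2)$ at $\eta=0$, and write
\[
\psi=u+iw=\alpha\,e^{-ik\eta+i\chi/2},\qquad
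\tilde\psi=u-iw=\beta\,e^{ik\eta-i\chi/2}.
\]
With $f=-\tfrac i2\chi'e^{i\chi}$, the equations become
\[
\alpha'=\bar fe^{2ik\eta}\beta,\qquad \beta'=fe^{-2ik\eta}\alpha,\qquad
\alpha(0)=1,\quad\beta(0)=0 .
\]
Direct differentiation gives
$(|\psi|^2-|\tilde\psi|^2)'=2\,{\rm Im}\,k\,(|\psi|^2+|\tilde\psi|^2)$. For
${\rm Im}\,k\ge0$ this implies $|\psi|^2\ge e^{2\eta\,{\rm Im}\,k}$, that is,
$|\alpha|\ge1$. For real $k$ we have $|\alpha|^2-|\beta|^2=1$ and
$|\alpha|^2+|\beta|^2=\frac12{\rm tr}\,T_kT_k^{\sf T}$, so
$|\alpha|^2=|\psi|^2=\nu_k$.

Eliminating $\beta$ gives
\[
\alpha(\eta)=1+\int_0^\eta f(\tau)K(\tau,\eta)\alpha(\tau)\,d\tau,\qquad
K(\tau,\eta)=\int_\tau^\eta\bar f(\xi)e^{2ik(\xi-\tau)}d\xi .
\]
In the closed upper half plane $K$ is bounded, and $K\to0$ uniformly as
$|k|\to\infty$. For smooth $f$ this follows by integration by parts, and for
continuous $f$ by approximation in $L^1$. By Gronwall's inequality,
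$\alpha\to1$ uniformly. Thus $\ln\alpha$, defined by continuity from $\eta=0$,
is bounded and analytic in the half plane and vanishes at infinity.

The Poisson formula gives
\[
y\ln|\alpha(iy)|=\frac1\pi\int\frac{y^2}{k^2+y^2}\ln|\alpha(k)|\,dk .
\]
At $k=iy$, as $y\to\infty$, we have $2yK(\tau,\eta)\to\bar f(\tau)$ boundedly
for $\tau<\eta$. The left side therefore tends to $\frac12\int|f|^2d\eta$.
Monotone convergence on the right proves Eq.~\eqref{eq:sum1}.

Cauchy's theorem gives
${\rm P}\!\int\ln\alpha\,dk/k=i\pi\ln\alpha|_{k=0}$. At $k=0$ the solution is
$u=1/2$, $w=(\chi-i)/2$. Hence
$\alpha|_{k=0}=(1+i\Delta\chi/2)e^{-i\Delta\chi/2}$, whose continuous phase is
$\arctan(\Delta\chi/2)-\Delta\chi/2$. Taking real parts proves
Eq.~\eqref{eq:sum2}.
\end{proof}

The available energy limits the occupation numbers. By Eq.~\eqref{eq:sum2}, it
therefore limits the drift of $\chi$.

\begin{lemma}[Drift bound]
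Suppose that on $[0,t_*]$ we have $2\pi^2\rho\le\Lambda^4$, $H\ge H_f$ and
$1+\int|\dot\chi|\,dt\le W$, where $0<H_f\le\Lambda/2$ and $W\ge2$. Let
$\ell\ge\max\{9,\ln(2eW\Lambda/H_f)\}$. Then for $0\le t_1<t_2\le t_*$,
\begin{equation}
\chi(t_2)-\chi(t_1)\le2\ell(\ell+\Delta N)
+\frac1{2\Lambda}\int_{t_1}^{t_2}\dot\chi^2dt,
\label{eq:drift}
\end{equation}
where $\Delta N=N(t_2)-N(t_1)$.
\end{lemma}

\begin{proof}
Put $P=H_f/2W$, $a_i=a(t_i)$ and $\nu_k=\nu(T_k(t_2,t_1))$. Note that
$\ln(e\Lambda/P)\le\ell$ and $\ln6W\le\ell$. We bound the integral in
Eq.~\eqref{eq:sum2}.

\emph{Frozen modes.} Let $t\le t_2$, and let $k$ be complex with
$|k|\le a(t)P$. The conformal time from $t$ to $t_2$ is at most $1/(a(t)H_f)$.
On this interval Eq.~\eqref{eq:first} gives
\[
\sup|u|\le|u(t)|+\frac{\sup|w|}{2W},\qquad \sup|w|\le|w(t)|+W\sup|u| .
\]
Thus $\sup|u|\le2|u(t)|+|w(t)|/W$ and $\sup|w|\le2W|u(t)|+2|w(t)|$, so
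\begin{equation}
\|T_k(t_2,t)\|\le3W .
\label{eq:freeze}
\end{equation}

\emph{The range $0<k<a_1P$.} The final value $\psi(k)$ in the proof of Lemma~1
is entire. By Eq.~\eqref{eq:freeze} it is bounded by $3W$ on $|k|\le a_1P$. The
Schwarz lemma gives $|\psi(k)-\psi(-k)|\le6W|k|/(a_1P)$. Since $|\psi|\ge1$ on
the real axis,
\[
\int_0^{a_1P}\ln\frac{\nu_k}{\nu_{-k}}\frac{dk}{k}
\le2\int_0^{6W}\ln(1+x)\frac{dx}{x}\le\ell^2+4 .
\]
For $k>a_1P$ we discard the term $-\ln\nu_{-k}\le0$.

\emph{The energy bound.} For $x>0$ and $n\ge0$ we have
$\ln(1+n)\le\max\{0,-\ln x\}+nx$. Take $x=(k/a\Lambda)^4$, for which
$\int_0^\infty n_kx\,dk/k\le2\pi^2\rho_A/\Lambda^4\le1$. At every time it
follows that
\begin{equation}
\int_{aP/e}^{aP}\ln(1+n_k)\frac{dk}{k}\le4\ell+1,\qquad
\int_{aP/e}^{\infty}\ln(1+n_k)\frac{dk}{k}\le2\ell^2+1 .
\label{eq:energy}
\end{equation}

\emph{The range $k>a_1P$.} For $j=1,\dots,\lfloor\Delta N\rfloor$ and
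$a_1Pe^{j-1}<k\le a_1Pe^j$, let $\tau_k$ be the time at which $a=a_1e^j$. For
all larger $k$ let $\tau_k=t_2$. These larger $k$ exceed $a_2P/e$. A mode
admitted by time $t_2$ has $t_k\le\tau_k$. Equations \eqref{eq:prod} and
\eqref{eq:nun} then give
\[
\nu_k\le4\,\|T_k(t_2,\tau_k)\|^2\,\big(1+n_k(\tau_k)\big)\,
\nu\big(T_k(t_k,t_1)\big).
\]
We integrate the logarithm of each factor against $dk/k$.
\begin{itemize}
\item The factor 4 contributes at most $(\ell+\Delta N)\ln4$, because
$k\le2a_2\Lambda$.
\item The norm contributes at most $2\ell\Delta N$, by Eq.~\eqref{eq:freeze}.
\item The third factor contributes at most $(4\ell+1)\Delta N+2\ell^2+1$, by
Eq.~\eqref{eq:energy}.
\item For modes with $t_k\le t_1$, the last factor is at most $1+n_k(t_1)$ and
contributes at most $2\ell^2+1$.
\end{itemize}
This leaves the last factor when $t_1<t_k\le t_2$, and the whole of $\nu_k$ when
$t_k>t_2$. Both equal $\nu(T_k(\min\{t_k,t_2\},t_1))$. The time $t_k$ is
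constant on each shell, so Eq.~\eqref{eq:sum1} applies shell by shell. Since
$\chi'^2d\eta=a\dot\chi^2dt$, these terms contribute at most
\[
\frac{\pi}{4}\int_{t_1}^{t_2}\dot\chi^2\sum_{j:\,2^j\ge a}\frac{a}{2^j\Lambda}\,dt
\le\frac{\pi}{2\Lambda}\int_{t_1}^{t_2}\dot\chi^2dt .
\]
Adding all the contributions and using $2\arctan(\Delta\chi/2)<\pi$, we find
\[
\pi\Delta\chi\le5\ell^2+\ell\ln4+6+\pi^2+(6\ell+1+\ln4)\Delta N
+\frac{\pi}{2\Lambda}\int_{t_1}^{t_2}\dot\chi^2dt .
\]
For $\ell\ge9$ this implies Eq.~\eqref{eq:drift}.
\end{proof}

\section{Results}

Inflation means $\ddot a>0$, or equivalently $\epsilon\equiv D/H^2<1$. Let $t_e$
be the first time at which $\epsilon=1$, and let $N_e=N(t_e)$. Write
$h=m\theta/\sqrt6$, so that $h^2/H^2$ is the fraction of the energy held in the
potential. A subscript 0 denotes an initial value. Define
\begin{equation}
\mu_*=(\sqrt6\,\pi^2\kappa Mm)^{1/3},\qquad J_*=\frac{\mu_*^3}{3\pi^2},\qquad
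\gamma=\frac{\mu_*^4}{6\pi^2},\qquad
N_*=\frac{H_0^2}{2\gamma}=\frac{\pi^2\rho_0}{\mu_*^4}.
\end{equation}
The corrections to $N_*$ are expressed through the following explicit
quantities:
\begin{eqnarray}
s&=&\frac{\sqrt{3\gamma}}{m},\qquad \sigma=\frac{m}{2M\Lambda}+\frac s6,\qquad
N_+=\Big(1+\frac{s^2}{2}\Big)N_*+\frac14\ln(2N_*)+4,\\
\ell&=&\max\Big\{9,\ \ln\frac{7N_+\Lambda}{M\sqrt\gamma}\Big\},\qquad
\zeta=\sqrt{\tfrac23}\,mM\ell,\qquad H_f=\max\{\sqrt{6\gamma},\,13\zeta\ell\},\\
H_1&=&\frac{h_0-\sigma H_0-\zeta\ell}{1-\sigma},\qquad
N_-=\frac{(1-\sigma)(H_1^2-H_f^2)}{2[(1+\sigma)\gamma+\zeta H_0]}.
\end{eqnarray}

\begin{theorem}
Let $\kappa,m>0$, $0<M,\Lambda\le1$, $s\le\frac12$ and $\sigma\le\frac14$.
Suppose that the initial data satisfy $N_*\ge3$, $H_1>H_f$ and
\begin{equation}
2\pi^2\rho_0\le\Lambda^4,\qquad h_0\ge0.9H_0,\qquad
|J_0-\kappa M\dot\theta_0|\le J_* .
\label{eq:data}
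\end{equation}
Then every solution, whatever its initial gauge field spectrum, inflates without
interruption until a finite time $t_e$, and
\begin{equation}
N_-\le N_e\le N_+ .
\end{equation}
Moreover $\limsup_{t\to\infty}tH\le2/3$. In particular, the comoving Hubble
radius $1/aH$ tends to infinity.
\end{theorem}

The conditions \eqref{eq:data} say that the energy density is below the cutoff,
that at least 81\% of it is potential energy, and that the initial charge is not
too large. They allow $J_0=\dot\theta_0=0$.

Table~\ref{tab} evaluates the bounds in two cases. Case A has the Chern-Simons
scale $M=4.0\times10^{-6}M_P$ and the anomaly coefficient of Ref.~\cite{gu}. Its
initial noise may carry anything from 0 to 19\% of the total energy. Case B has
$q=0.1$ and fixes $N_e$ to within about ten percent. For comparison, the
slow-roll estimate $\theta_0^2/4$ for a free field gives fewer than four e-folds
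in case A and fewer than one in case B.

\begin{table}[h]
\caption{Two applications of Theorem 1. The entries are evaluations of the
formulas above.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & A & B\\ \hline
$\kappa$ & $1/4\pi^2$ & $10^{-2}/2\pi^2$\\
$M,\ \Lambda$ & $2\times10^{-5},\ 2\times10^{-4}$ & $10^{-7},\ 10^{-7}$\\
$m,\ H_0$ & $4\times10^{-10},\ 6\times10^{-10}$ & $2\times10^{-16},\ 6\times10^{-17}$\\
$h_0/H_0$ & $\ge0.9$ & $\ge0.99$\\
$\theta_0/M_P$ & $<0.74$ & $<0.15$\\ \hline
$\gamma$ & $1.405\times10^{-21}$ & $2.588\times10^{-35}$\\
$s,\ \sigma,\ \ell$ & $0.162,\ 0.077,\ 33.2$ & $0.044,\ 0.017,\ 46.1$\\
$N_*$ & $128$ & $70$\\
Proved range & $75<N_e<136$ & $62<N_e<75$
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds are asymptotically sharp. For example, take $M=\Lambda=\kappa$ and
$m=\kappa^3$, with $\theta_0$ fixed and $h_0/H_0\to1$, and let $\kappa\to0$.
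Then $s,\sigma=O(\kappa^{1/3})$, $N_*\sim\kappa^{-2/3}$ up to a constant, and
$\ell=O(|\ln\kappa|)$. Both $\zeta\ell/H_0$ and $\zeta H_0/\gamma$ tend to zero.
Hence $N_\pm/N_*\to1$, and
\begin{equation}
N_e=\big(1+o(1)\big)\,\frac{\pi^2\rho_0}{\mu_*^4}.
\end{equation}

\begin{proof}[Proof of Theorem 1]
Define $p=J/(\kappa M)-\dot\theta$, $p_*=\sqrt{2/3}\,m$ and $c=Mp_*/2$. The
definitions give
\[
J_*=\kappa Mp_*,\qquad \gamma=c\kappa\mu_*=\tfrac12s^2p_*^2,\qquad
\tfrac23\rho_F=\gamma|J/J_*|^{4/3},\qquad \zeta=2c\ell .
\]
The gauge field cancels between Eqs.~\eqref{eq:theta} and \eqref{eq:J}, leaving
\begin{equation}
\dot p+3Hp=m^2\theta=3p_*h .
\label{eq:p}
\end{equation}
Since $|h|\le H$ and $|p_0|\le p_*$, we have $|p|\le p_*$ at all times.
Equations \eqref{eq:fried} and \eqref{eq:D} give
\begin{equation}
2(1-h^2/H^2)\le\epsilon\le3(1-h^2/H^2).
\label{eq:eps}
\end{equation}
Thus $\epsilon_0\le0.57$, and $h>H/\sqrt2$ throughout $[0,t_e)$.

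\emph{Step 1: the upper bound.} Let $y=1-p/p_*\in[0,2]$. On $[0,t_e)$,
Eqs.~\eqref{eq:p} and \eqref{eq:eps} give
\[
\frac{dy}{dN}+3y=3\Big(1-\frac hH\Big)\le\frac{3\epsilon}{2(1+h/H)}\le\epsilon .
\]
Hence $3\int y\,dN\le2+\int\epsilon\,dN$ on any subinterval. Put
$x=J/J_*=1-y+\dot\theta/p_*$ and
\begin{equation}
X=\Big[|x|^{4/3}-1-\tfrac43(x-1)\Big]+\frac{2\rho_A}{3\gamma}.
\label{eq:X}
\end{equation}
The bracket is nonnegative by convexity. Completing the square in $\dot\theta$
gives
\[
D=\tfrac12\dot\theta^2+\frac{4\gamma\dot\theta}{3p_*}
+\gamma\big(1-\tfrac43y+X\big)
\ge\gamma\big(1-\tfrac49s^2-\tfrac43y+X\big).
\]
Since $d(H^2)/dN=-2D$, every interval $[N_a,N_b]$ of the inflationary phase
obeys
\begin{equation}
\big(1-\tfrac49s^2\big)(N_b-N_a)+\int X\,dN
\le\frac{H(N_a)^2-H(N_b)^2}{2\gamma}+\frac89+\frac49\int\epsilon\,dN .
\label{eq:upper}
\end{equation}
On the part of that phase with $H\ge\sqrt\gamma$, we have
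$\int\epsilon\,dN\le\ln(H_0/\sqrt\gamma)=\frac12\ln(2N_*)$. If this part ends
with $H=\sqrt\gamma$, the right side is at most
$N_*+\frac7{18}+\frac29\ln(2N_*)$. On the remaining part we use
$H\le\sqrt\gamma$ and $\epsilon<1$, which give
$\frac49(N_b-N_a)\le\frac{25}{18}$. That part therefore lasts at most
$\frac{25}{8}$ e-folds. If instead $H$ never reaches $\sqrt\gamma$, then
$\frac7{18}$ is replaced by $\frac89$ and there is no remaining part. Using
$(1-\frac49s^2)^{-1}\le1+\frac12s^2\le\frac98$, we obtain $N\le N_+$ on
$[0,t_e)$ in both cases.

If $t_e$ were infinite, then $d(1/H)/dt=\epsilon<1$ would make $N=\int H\,dt$
diverge. So $t_e$ is finite and $N_e\le N_+$.

\emph{Step 2: the potential energy falls slowly.} Let $t_*\le t_e$ be the first
time at which either $H=H_f$ or $\epsilon=1$. It is positive because
$H_f<H_1\le H_0$. Since $\kappa M\mu_*=s\sqrt{2\gamma}$, the Cauchy--Schwarz
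inequality and $2z^2\le1+z^4$ give
\begin{equation}
M^2\dot\chi^2\le(2+s^2)\big[\tfrac12\dot\theta^2+2\gamma(\mu/\mu_*)^2\big]
\le\tfrac94(D+\gamma).
\label{eq:chi}
\end{equation}
On $[0,t_*]$ we have $D\le H^2$ and $\gamma\le H^2/6$, so $|\dot\chi|\le2H/M$.
By Step 1 we may take $W=3N_+/M$ in Lemma~2. Its other hypotheses hold because
$H_f\le H_0\le\Lambda^2/(\sqrt6\pi)\le\Lambda/2$ and $6e/\sqrt6<7$.

Next, $p\le p_*$ implies $\mu/\mu_*=x^{1/3}\le1+|\dot\theta|/(3p_*)$. Therefore
\begin{equation}
c\kappa\mu\le\gamma+\frac s3\sqrt{\gamma\dot\theta^2/2}
\le\gamma+\frac s6(\gamma+D).
\label{eq:mu}
\end{equation}
We now integrate $-\dot h=c(\kappa\mu+\dot\chi)$ and insert
Eqs.~\eqref{eq:drift}, \eqref{eq:chi} and \eqref{eq:mu}. Since
$9c/(8M^2\Lambda)\le m/(2M\Lambda)$, the result is
\begin{equation}
h(t_1)-h(t_2)\le\zeta\ell
+\int_{t_1}^{t_2}\big[(1+\sigma)\gamma+\zeta H+\sigma D\big]dt
\label{eq:key}
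\end{equation}
for all $0\le t_1<t_2\le t_*$.

\emph{Step 3: the lower bound.} Let $\Psi=0.9H-h$, so that $\Psi(0)\le0$.
Suppose that $\Psi(t_2)>0$ for some $t_2\le t_*$, and let $t_1$ be the last zero
of $\Psi$ before $t_2$. On $[t_1,t_2]$, Eq.~\eqref{eq:eps} gives $D\ge0.38H^2$.
Also $\gamma\le H^2/6$ and $\zeta\le H/117$. By Eq.~\eqref{eq:key},
\[
\Psi(t_2)\le\zeta\ell
+\int_{t_1}^{t_2}\Big[\frac5{24}+\frac1{117}-0.65\times0.38\Big]H^2dt
\le\zeta\ell .
\]
Thus $\Psi\le\zeta\ell\le H/13$ on $[0,t_*]$. This gives $h/H\ge0.823$ and
$\epsilon<0.97$. Consequently $t_*<t_e$ and $H(t_*)=H_f$.

Now apply Eq.~\eqref{eq:key} on $[0,t]$, using $h\le H\le H_0$ and
$\int_0^tD\,dt=H_0-H$. We obtain
\[
H(t)\ge H_1-\gamma_+t,\qquad
\gamma_+=\frac{(1+\sigma)\gamma+\zeta H_0}{1-\sigma}.
\]
It follows that $t_*\ge(H_1-H_f)/\gamma_+$. Integrating up to that time gives
$N_e\ge N(t_*)\ge(H_1^2-H_f^2)/(2\gamma_+)=N_-$.

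\emph{Step 4: late times.} Since $\int_0^\infty D\,dt\le H_0$, the long-time
averages of $\dot\theta^2$, $\rho_A$ and $\rho_F$ vanish. By Jensen's
inequality, so does that of $|p|$. Equation~\eqref{eq:p} gives
\[
\frac{d}{dt}(\theta p)=\dot\theta p-3H\theta p+m^2\theta^2 .
\]
All of $\theta$, $\dot\theta$, $p$ and $H$ are bounded, so the average of
$\theta^2$ vanishes too. Since $\rho$ is monotone, $H\to0$.

We have $\theta=O(H)$, $\dot\theta=O(H)$ and $p=-\dot\theta+O(H^{3/2})$. The
function $\tilde H=H-\theta p/4=H+O(H^2)$ therefore satisfies
\[
\dot{\tilde H}=-\tfrac14\dot\theta^2-\tfrac14m^2\theta^2
-\tfrac23(\rho_A+\rho_F)+O(H^{5/2})
\le-\big(\tfrac32+o(1)\big)\tilde H^2 .
\]
Hence $\limsup tH\le2/3$, and $aH\le t^{-1/3+o(1)}\to0$.
\end{proof}

The proof also constrains the fermion density and the gauge field spectrum. Let
\begin{equation}
\mathcal H_Q=\frac1{8\pi^2a^3}\int_{|k|>aQ}k|k|\big[(\Sigma_k)_{11}-1\big]dk
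\end{equation}
be the helicity density $\frac12\langle A\cdot B\rangle$ carried by physical
momenta above $Q$. Since $\Sigma_{11}'=2k\Sigma_{12}$, Eq.~\eqref{eq:J} shows
that the total helicity density, if initially finite, equals $J/\kappa$ plus a
constant multiple of $a^{-3}$.

\begin{corollary}
Under the hypotheses of Theorem 1, let $r=(N_+-N_-)/N_-$. Let an overline denote
the average over $N$ from the start until $H=H_f$. Then $\overline X\le r$, and
for every $Q>0$,
\begin{equation}
\frac{\overline{|\mathcal H_Q|}}{J_*/\kappa}
\le\frac{3r}{4}\,\frac{\kappa\mu_*}{Q}+\frac{s\Lambda}{5M}\sqrt r .
\label{eq:hel}
\end{equation}
\end{corollary}

\begin{proof}
On $[0,N(t_*)]$ the right side of Eq.~\eqref{eq:upper} is at most
$(1-\frac49s^2)N_+$. Since $N(t_*)\ge N_-$, we get $\overline X\le r$. In
particular $\overline{\rho_A}\le\frac32\gamma r$.

Because $\det\Sigma_k\ge1$, the eigenvalues of $\Sigma_k$ lie between
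$1/\lambda$ and $\lambda=(\sqrt{n_k}+\sqrt{n_k+1})^2$. So
$|(\Sigma_k)_{11}-1|\le4n_k+2\sqrt{n_k}$. The Cauchy--Schwarz inequality on
$|k|\le2a\Lambda$ then gives
$|\mathcal H_Q|\le\rho_A/Q+\Lambda\sqrt{\rho_A}/(\sqrt2\pi)$. Averaging and
dividing by $J_*/\kappa=Mp_*$ proves Eq.~\eqref{eq:hel}.
\end{proof}

The bracket in Eq.~\eqref{eq:X} vanishes only at $J=J_*$. When $r$ is small, the
charge density therefore stays near $J_*$ for most of inflation, and the total
helicity density stays near $J_*/\kappa$. By Eq.~\eqref{eq:hel}, that helicity
resides at long wavelengths. In case B, momenta above $10^{-3}\Lambda$ carry on
average less than 1\% of $J_*/\kappa$, even if the initial noise is white up to
the cutoff.

The lower bound does not require fermions. It also applies, with our cutoff, to
the system of Refs.~\cite{as,ps,sobol,ks} with a quadratic potential.

\begin{corollary}
Let $\kappa=0$ and $J=0$. In the definitions above, set $\gamma=s=0$ and
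$\ell=\max\{9,\ln(H_0\Lambda/m^2M^3)\}$. Suppose that $M,\Lambda\le1$,
$\sigma\le\frac14$, $2\pi^2\rho_0\le\Lambda^4$, $h_0\ge0.9H_0$ and $H_1>H_f$.
Then every solution inflates without interruption for at least $N_-$ e-folds.
\end{corollary}

\begin{proof}
Repeat Steps 2 and 3 with $N_+$ replaced by $\bar N=H_0/(mM)\ge N_-$, and stop
also if $N$ reaches $\bar N$. Equations \eqref{eq:chi} and \eqref{eq:mu} reduce
to $\dot\theta^2\le\frac94D$ and $0\le0$. Since $H_0>H_f>800\,mM$, Lemma~2
applies with $W=3\bar N/M$. Either $N$ reaches $\bar N$ during inflation, or
Step 3 gives $N(t_*)\ge N_-$.
\end{proof}

When the corrections are small, this bound is $N_-\simeq\theta_0/(4M\ell)$. It
has the same form as the steady-state estimate of Anber and Sorbo~\cite{as},
namely $\theta_0/M$ divided by a logarithm. It holds whether the motion is
steady, oscillatory or chaotic.

\section{Discussion and Conclusions}

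Reference~\cite{gu} obtained about 60 e-folds from one tuned amplitude on one
grid size, followed by coasting. In the energy-conserving system, Theorem 1
gives more than 60 e-folds for whole ranges of initial data and for every shape
of the initial spectrum. It determines the duration asymptotically, and it shows
that the comoving Hubble radius eventually grows without bound.

The proof also identifies the role of the anomaly. It replenishes the charge
that expansion dilutes, and so maintains a nearly constant fermion density, a
feature for which Ref.~\cite{ajkm} sought a mechanism. Maintaining that density
costs a nearly fixed amount of energy per e-fold. Inflation ends when the
potential energy has been spent, which is why $N_e$ is proportional to $\rho_0$.

These conclusions have four limitations. First, they concern the system of
Section III. They do not validate the equations simulated in Ref.~\cite{gu}, or
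the proposal that $A\cdot\mathcal J$ acts as vacuum energy. They also require a
much lighter pseudoscalar than the choice $m\sim M$ made there, for which the
reported Hubble rate corresponds to an energy density of order $10^9M^4$.

Second, $\theta$ and $J$ are homogeneous. Without fermions, gradients of
$\theta$ are known to become important in much of the strong backreaction
regime~\cite{figueroa,domcke}, and we do not control them.

Third, the fermions are a degenerate gas with only a chiral magnetic current. As
in Ref.~\cite{gu}, there is no Ohmic or Schwinger conductivity~\cite{dm}, and
there are no chirality-flipping processes.

Fourth, we have shown that the helicity lies far below the cutoff, but not that
it occupies a narrow superhorizon band. The bounds on $N_e$ do not need that
property.

The natural next steps are to extend the drift bound to a conducting medium and
to an inhomogeneous pseudoscalar. The second is also needed to compute the
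density perturbations and compare the model with observation.

\end{document}
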